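# A short proof of the Hytönen–Kemppainen theorems on Carleson's embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Kemppainen characterized the vector-valued $(q,p)$-Carleson embedding by the RMF property when $q>p$, and by RMF together with type $p$ when $q=p$. We prove both theorems, for operator-valued functions and arbitrary $\sigma$-finite filtrations, by one elementary argument. It uses no Lorentz spaces, no interpolation, no structure theory of Banach spaces, and no earlier result on the Rademacher maximal function.

## 1. The theorem

### Setting

The setting is that of [HK]. Let $E,F$ be nonzero real or complex Banach spaces. Let $\mathcal X\subset\mathcal L(F,E)$ be a Banach space whose norm dominates the operator norm, and which contains each rank-one operator $y^*\otimes e$ with norm $\|y^*\|\|e\|$. Fix $1<p\le q<\infty$.

For independent random signs $\varepsilon_j$, write
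$$\|(x_j)\|_{\mathrm{Rad}_r}=\Big(\mathbb E\Big\|\sum_j\varepsilon_jx_j\Big\|^r\Big)^{1/r},\qquad \|\cdot\|_{\mathrm{Rad}}=\|\cdot\|_{\mathrm{Rad}_p}.$$
The space $\mathrm{Rad}(E)$ consists of the sequences for which this random series converges in $L^p$.

The *R-bound* $\mathcal R(\mathcal S)$ of a set $\mathcal S\subset\mathcal X$ is the least $C$ such that $\|(S_jx_j)\|_{\mathrm{Rad}}\le C\|(x_j)\|_{\mathrm{Rad}}$ for all finite choices of $S_j\in\mathcal S$ and $x_j\in F$. Let $D_j$ denote averaging over the dyadic intervals of length $2^{-j}$ in $[0,1)$, and put
$$M_Rf=\mathcal R(D_jf:j\ge0).$$
Let $K\in(0,\infty]$ be the norm of $M_R$ from $L^p([0,1);\mathcal X)$ to $L^p[0,1)$. The space $\mathcal X$ *has RMF* if $K<\infty$. This property is known not to depend on $p$. Our argument works at the fixed exponent $p$, but the appendix proves the independence for completeness.

Let $(\mathcal F_j)_{j\in\mathbb Z}$ be a filtration on $(\Omega,\mathcal F,\mu)$, with $\mu$ $\sigma$-finite on each $\mathcal F_j$, and let $E_j$ be the conditional expectations. A sequence $\theta=(\theta_j)$ of strongly measurable $F$-valued functions, not necessarily adapted, is *$q$-Carleson* if its tails $(\theta_j)_{j\ge m}$ lie in $\mathrm{Rad}(F)$ a.e. and
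$$\int_A\|(\theta_j)_{j\ge m}\|_{\mathrm{Rad}_q}^q\,d\mu\le C^q\mu(A)\qquad(m\in\mathbb Z,\ A\in\mathcal F_m).\tag{1}$$
The least such $C$ is $\|\theta\|_{\mathrm{Car}^q}$. The *$(q,p)$-Carleson map is well defined and bounded* if, for all such $\theta$ and all $f\in L^p(\mathcal X)$, the sequence $\Theta f=((E_jf)\theta_j)_{j\in\mathbb Z}$ belongs to $L^p(\mathrm{Rad}(E))$ and
$$\|\Theta f\|_{L^p(\mathrm{Rad}(E))}\le C\|\theta\|_{\mathrm{Car}^q}\|f\|_p .$$
Let $C_{\rm all}$ be the least constant valid for all filtrations. Let $C_{\rm dy}$ be the least constant for the dyadic filtration of $[0,1)$, where we take $\mathcal F_j$ trivial and $\theta_j=0$ for $j<0$. A constant is $\infty$ if the corresponding assertion fails.

**Theorem A** ([HK, Theorems 1 and 2]). *The following are equivalent.*

1. *The $(q,p)$-Carleson map is well defined and bounded for every filtration on every $\sigma$-finite measure space.*
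2. *It is well defined and bounded for the dyadic filtration of $[0,1)$.*
3. *$\mathcal X$ has RMF and, if $q=p$, the space $E$ has type $p$.*

### The known proof

Hytönen, McIntosh and Portal [HMP, §8] proved sufficiency for dyadic cubes and scalar $\theta_j$. The general statement and the necessity are due to [HK]. The sufficiency proof there has four ingredients:

- a stopping-time bound for $\Theta f$ by a Lorentz norm of the maximal function;
- for $q>p$, bounds for the maximal operator on $L^{q,1}$ and $L^{p-\epsilon,1}$, obtained by interpolation, followed by a second interpolation for $\Theta$;
- Kemppainen's passage from dyadic to general filtrations [K1, Theorem 5.1], which follows Maurey's reduction through several classes of Haar filtrations;
- for convergence, Kwapień's $c_0$ theorem and the fact that RMF implies nontrivial type, which [K1] derives from the Maurey–Pisier theorem.

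Later work treats the maximal operator itself: see [K2] for simpler dyadic arguments, [HNVW, §3.6] for approximation by dyadic martingales, and [L] for sparse domination. I know of no later proof of Theorem A that replaces the scheme above.

### What is new

Put $\alpha=1-p/q\in[0,1)$. Let $\tau\in(0,\infty]$ be the least constant in the *weighted type inequality*
$$\|(z_i)_{i\ge0}\|_{\mathrm{Rad}}^p\le\tau^p\sum_{i\ge0}2^{\alpha i}\|z_i\|^p\tag{2}$$
for finitely supported sequences in $E$.

**Theorem B.** *For $1<p\le q<\infty$,*
$$c_{p,q}^{-1}\max(K,\tau)\le C_{\rm dy}\le C_{\rm all}\le c_p\,K\tau,$$
*where the constants depend only on the indicated exponents.*

If $q=p$, then (2) is the type $p$ inequality. If $q>p$, the triangle and Hölder inequalities give $\tau\le(\sum_{i\ge0}2^{-\alpha i/(p-1)})^{1-1/p}<\infty$ for every $E$. **Thus Theorem B implies Theorem A.**

The proof makes three simplifications.

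- Inequality (2) merges the two theorems. It gives the embedding directly in $L^p$, so the Lorentz spaces and both interpolations disappear (Lemma 1).
- One exact tiling by dyadic intervals replaces the chain of Haar-filtration reductions (Lemma 2).
- One test function replaces the theorems of Kwapień and Maurey–Pisier (Lemma 3).

The level sets in Lemma 1 come from [HMP]. The test families in §4 are those of [HK], the second with an adjusted exponent. That second family was inspired by an example of M. Lacey.

## 2. Standard facts

Apart from basic integration theory, we use three facts about finite Rademacher sums. For the first two, see [DJT, 12.2 and 11.1].

**Contraction.** For real $a_j$ and $1\le r<\infty$,
$$\|(a_jx_j)\|_{\mathrm{Rad}_r}\le\max_j|a_j|\,\|(x_j)\|_{\mathrm{Rad}_r}.$$
In particular, deleting terms does not increase the norm.

**Khintchine–Kahane.** For $1\le r,s<\infty$, we have $\|\cdot\|_{\mathrm{Rad}_r}\le\kappa_{r,s}\|\cdot\|_{\mathrm{Rad}_s}$. So our use of $p$th moments for type and R-bounds, where [HK] uses second moments, changes only constants.

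**Grouping.** Suppose the sets $J_k$ partition the index set, and let $u_k=\sum_{j\in J_k}\varepsilon_j'x_j$ with an independent sequence of signs $\varepsilon'$. By symmetry,
$$\|(x_j)\|_{\mathrm{Rad}}^p=\mathbb E'\|(u_k)\|_{\mathrm{Rad}}^p .$$

Grouping the terms that carry the same operator shows that repetitions are unnecessary in the definition of the R-bound:
$$\mathcal R(S_0,\dots,S_N)=\sup\big\{\|(S_jx_j)_{j=0}^N\|_{\mathrm{Rad}}:\|(x_j)_{j=0}^N\|_{\mathrm{Rad}}\le1\big\}.\tag{3}$$
This is a norm on $\mathcal X^{N+1}$. It is at most $\sum_j\|S_j\|$, hence continuous.

Finally, fix $y\in F$ and $y^*\in F^*$ with $\|y\|=\|y^*\|=y^*(y)=1$. For an $E$-valued function $g$, put $\tilde g=y^*\otimes g$. Then $\|\tilde g\|_{\mathcal X}=\|g\|$ and $(D_j\tilde g)y=D_jg$.

## 3. The upper bound

In this section we assume that $K$ and $\tau$ are finite.

### The embedding for finite sums

**Lemma 1.** *Let $f_j:\Omega\to\mathcal X$ be strongly $\mathcal F_j$-measurable for $0\le j\le N$, and let $R=\mathcal R(f_0,\dots,f_N)$. If $\|\theta\|_{\mathrm{Car}^q}\le1$, then*
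$$\int\|(f_j\theta_j)_{j=0}^N\|_{\mathrm{Rad}}^p\,d\mu\le(c_p\tau)^p\int R^p\,d\mu .$$

*Proof.* Put $R_j=\mathcal R(f_0,\dots,f_j)$ and $R_{-1}=0$. This sequence is adapted and nondecreasing. For $k\in\mathbb Z$, define pointwise
$$J_k=\{j:2^k<R_j\le2^{k+1}\},\qquad t_k=\|(\theta_j)_{j\in J_k}\|_{\mathrm{Rad}}.$$
The function $t_k$ vanishes outside $\{R>2^k\}$. That set is the disjoint union of the sets $\{R_{m-1}\le2^k<R_m\}\in\mathcal F_m$, and on the $m$th of them $t_k\le\|(\theta_j)_{j\ge m}\|_{\mathrm{Rad}_q}$. Hence (1) gives
$$\int t_k^q\,d\mu\le\mu(R>2^k).\tag{4}$$

Where $R=0$, all $f_j$ vanish. At any other point, let $n$ be the largest integer with $2^n<R$. The blocks $J_k$ with $k\le n$ contain every $j$ for which $f_j\ne0$. By the definition of the R-bound, $\|(f_j\theta_j)_{j\in J_k}\|_{\mathrm{Rad}}\le2^{k+1}t_k$. Group the sum into these blocks and apply (2) with $i=n-k$:
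$$\|(f_j\theta_j)_{j=0}^N\|_{\mathrm{Rad}}^p\le(2\tau)^p\sum_{k\le n}2^{kp}\,2^{\alpha(n-k)}t_k^p\le(2\tau)^p\sum_{k\le n}2^{kp}\big(2^{n-k}+t_k^q\big).$$
The last step is $a^\alpha b^{1-\alpha}\le a+b$.

Let $b_p=(1-2^{1-p})^{-1}$. Summing geometric series and using (4), we get
$$\sum_{k\le n}2^{kp}2^{n-k}\le b_pR^p,\qquad \int\sum_k2^{kp}t_k^q\,d\mu\le\int\sum_{k:\,2^k<R}2^{kp}\,d\mu\le b_p\int R^p\,d\mu.$$
The lemma follows with $c_p=2(2b_p)^{1/p}$. ∎

### An exact dyadic model

The next construction is the classical simulation of a discrete distribution by a fair coin [KY, HH]. As in [K1, K2], we use that inserting extra averages can only increase an R-bound. By allowing infinitely many tiles, we avoid approximating probabilities by dyadic rationals.

**Lemma 2.** *For every filtration and every $f\in L^p(\mathcal X)$,*
$$\|\mathcal R(E_0f,\dots,E_Nf)\|_p\le K\|f\|_p.$$

*Proof.* Write $\langle f\rangle_A$ for the average of $f$ over $A$, and ignore null atoms. First suppose that $\mu(\Omega)=1$, that $\mathcal F_0$ is trivial, and that $\mathcal F_N$ is finite.

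We build countable partitions $\mathcal P_0,\dots,\mathcal P_N$ of $[0,1)$, up to null sets, into dyadic intervals. Each interval of $\mathcal P_j$ is labelled by an atom of $\mathcal F_j$. Start with $[0,1)$, labelled $\Omega$. If $I\in\mathcal P_j$ has label $A$, cut $I$ into intervals of lengths $|I|\mu(A')/\mu(A)$, one for each atom $A'\subset A$ of $\mathcal F_{j+1}$. Tile the interior of each piece by its maximal dyadic subintervals, and label these $A'$. The tiles form $\mathcal P_{j+1}$.

Let $\phi(t)$ be the label of the interval of $\mathcal P_N$ containing $t$. The proportions multiply from one generation to the next. So if $I\in\mathcal P_j$ has label $A$, and $B\subset A$ is an atom of $\mathcal F_N$, then
$$\frac{|I\cap\{\phi=B\}|}{|I|}=\frac{\mu(B)}{\mu(A)}.\tag{5}$$

Define $g(t)=\langle f\rangle_{\phi(t)}$. By (5), $\langle g\rangle_I=\langle f\rangle_A$ whenever $I$ has label $A$. Hence the values of $E_0f,\dots,E_Nf$ on the atom $\phi(t)$ all occur among the dyadic averages of $g$ at $t$. Also $|\{\phi=B\}|=\mu(B)$, by (5) with $j=0$. Therefore
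$$\|\mathcal R(E_0f,\dots,E_Nf)\|_p\le\|M_Rg\|_p\le K\|g\|_p=K\|E_Nf\|_p\le K\|f\|_p .$$

In general, let $\eta>0$ and choose simple $\mathcal F_j$-measurable functions $h_j$ with $\|E_jf-h_j\|_p\le\eta$. Let $\mathcal G_j\subset\mathcal F_j$ be generated by $h_0,\dots,h_j$ and a fixed countable partition of $\Omega$ into $\mathcal F_0$-sets of finite measure. Write $E_j'$ for the conditional expectation onto $\mathcal G_j$.

The first case applies on each atom of $\mathcal G_0$, with normalized measure. Summing $p$th powers proves the lemma for $(E_j')$. Moreover,
$$E_j'f-E_jf=E_j'(E_jf-h_j)-(E_jf-h_j)$$
has $L^p$ norm at most $2\eta$. By (3), replacing $E_j'$ with $E_j$ costs at most $2(N+1)\eta$. Let $\eta\to0$. ∎

### Convergence

The next proof combines the familiar block argument for random series (cf. [HJ]) with a version of the $\ell^1$ example in [HMP].

**Lemma 3.** *If $z_j\in E$ and $L=\sup_N\|(z_j)_{|j|\le N}\|_{\mathrm{Rad}}<\infty$, then $(z_j)_{j\in\mathbb Z}\in\mathrm{Rad}(E)$.*

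*Proof.* Otherwise the Cauchy criterion fails. Then there are $\delta>0$ and disjoint finite sets $J_1,J_2,\dots$ such that the sums $u_i=\sum_{j\in J_i}\varepsilon_j'z_j$ satisfy $\mathbb E'\|u_i\|^p\ge\delta^p$. By contraction, for finitely many real numbers $a_i$,
$$\delta\max_i|a_i|\le\Big(\mathbb E'\Big\|\sum_ia_iu_i\Big\|^p\Big)^{1/p}\le L\max_i|a_i|.\tag{6}$$

For $g\in L^p([0,1);E)$, test the R-bound $M_R\tilde g$ on $N$ copies of $y$. This gives
$$\int_0^1\mathbb E\Big\|\sum_{j=1}^N\varepsilon_jD_jg\Big\|^p\,dt\le(\kappa_{p,2}K\sqrt N)^p\int_0^1\|g\|^p\,dt.$$
Let $(h_i)$ list the finitely many $\pm1$-valued functions that are constant on dyadic intervals of length $2^{-N}$. Take $g=\sum_ih_iu_i$, apply $\mathbb E'$, and use (6) on both sides:
$$\delta^p\int_0^1\mathbb E\max_i\Big|\sum_{j=1}^N\varepsilon_jD_jh_i(t)\Big|^p\,dt\le(\kappa_{p,2}KL\sqrt N)^p.$$

Fix $t$, and let $I_j$ be the dyadic interval of length $2^{-j}$ containing $t$. Since the $h_i$ exhaust all sign patterns, the maximum equals $\|\sum_{j=1}^N\varepsilon_j2^j1_{I_j}\|_{L^1}$. On $I_j\setminus I_{j+1}$, delete all terms but the $j$th. By contraction, the expectation of this $L^1$ norm is at least
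$$\sum_{j=1}^N2^j|I_j\setminus I_{j+1}|=N/2.$$
Jensen's inequality now gives $\delta N/2\le\kappa_{p,2}KL\sqrt N$, which is false for large $N$. ∎

### Proof that $C_{\rm all}\le c_pK\tau$

Let $\|\theta\|_{\mathrm{Car}^q}\le1$ and $f\in L^p(\mathcal X)$. Put $G_N=\|((E_jf)\theta_j)_{|j|\le N}\|_{\mathrm{Rad}}$. After a shift of indices, Lemmas 1 and 2 give
$$\|G_N\|_p\le c_pK\tau\|f\|_p.$$
The functions $G_N$ increase with $N$, so $\sup_NG_N$ satisfies the same bound and is finite a.e.

By Lemma 3, $\Theta f\in\mathrm{Rad}(E)$ a.e. It is then the a.e. limit in $\mathrm{Rad}(E)$ of its truncations. Hence it is strongly measurable, and its pointwise norm is $\sup_NG_N$. ∎

## 4. The lower bounds

Clearly $C_{\rm dy}\le C_{\rm all}$. Assume now that $C_{\rm dy}<\infty$.

**The bound on $K$.** Fix $f\in L^p([0,1);\mathcal X)$ and $N$. On each dyadic interval of length $2^{-N}$, the operators $D_0f,\dots,D_Nf$ are constant. By (3), we can choose constant values $\theta_0,\dots,\theta_N$ there with
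$$\|(\theta_j)\|_{\mathrm{Rad}}\le1,\qquad\|((D_jf)\theta_j)\|_{\mathrm{Rad}}\ge\tfrac12\mathcal R(D_0f,\dots,D_Nf).$$
Set the other $\theta_j$ equal to zero. Every tail has $\mathrm{Rad}_q$ norm at most $\kappa_{q,p}$ at every point, so $\|\theta\|_{\mathrm{Car}^q}\le\kappa_{q,p}$. Apply the embedding and let $N\to\infty$. This gives
$$K\le2\kappa_{q,p}C_{\rm dy}.$$

**The bound on $\tau$.** Let $z_0,\dots,z_N\in E$ and $I_j=[0,2^{-j})$. For $0\le j\le N$, put
$$\theta_j=2^{(N-j)/q}1_{I_N}\,y,\qquad v_j=2^{-(N-j)/q}z_{N-j},$$
and let both be zero for other $j$.

Let $\gamma=(1-2^{-1/q})^{-1}$. For $0\le m\le N$, the triangle inequality gives
$$\|(\theta_j)_{j\ge m}\|_{\mathrm{Rad}_q}^q\le\gamma^q2^{N-m}1_{I_N}.$$
The right side is supported in the atom $I_m$ and has integral $\gamma^q|I_m|$. Thus $\|\theta\|_{\mathrm{Car}^q}\le\gamma$.

Put $g=\sum_{j=0}^N(2v_j-v_{j+1})1_{I_j\setminus I_{j+1}}$. Telescoping gives $\langle g\rangle_{I_j}=v_j$, so $(D_j\tilde g)\theta_j=1_{I_N}z_{N-j}$ for $0\le j\le N$. The embedding, followed by Minkowski's inequality, yields
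$$2^{-N}\|(z_i)\|_{\mathrm{Rad}}^p\le(\gamma C_{\rm dy})^p\|g\|_p^p\le(3\gamma C_{\rm dy})^p\sum_{j=0}^N2^{-j}\|v_j\|^p=(3\gamma C_{\rm dy})^p\,2^{-N}\sum_{i=0}^N2^{\alpha i}\|z_i\|^p.$$
Hence $\tau\le3\gamma C_{\rm dy}$.

This proves Theorem B with $c_{p,q}=\max(2\kappa_{q,p},3\gamma)$, and therefore Theorem A. ∎

**Remark.** Theorem B also gives the sharp rate at which the scalar embedding fails at the endpoint. Let $\mathcal X=E=F$ be the scalar field, and let $2<p<q\le p+1$. Then $K\asymp_p1$ by the dyadic maximal inequality. Put $1/u=1/2-1/p$. Khintchine's inequality and the sharpness of Hölder's inequality give $\tau\asymp_p\|(2^{-\alpha i/p})_{i\ge0}\|_{\ell^u}$. Since $c_{p,q}$ is bounded for $q$ in this range,
$$C_{\rm dy}\asymp_pC_{\rm all}\asymp_p(q-p)^{-(1/2-1/p)}.$$

## Appendix. RMF does not depend on the exponent

This fact is due to [HMP] and is built into the definition of RMF in [HK]. We give the standard good-$\lambda$ proof, in the manner of Burkholder and Gundy; compare [K2, §2].

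Suppose $M_R$ has norm $K_r<\infty$ on $L^r([0,1);\mathcal X)$ for some $1<r<\infty$. We show that $K<\infty$. For $f\in L^p([0,1);\mathcal X)$, put
$$R_j=\mathcal R(D_0f,\dots,D_jf),\qquad R_{-1}=0,\qquad R=R_N,\qquad M=\sup_jD_j\|f\|.$$
Let $\lambda,\delta>0$ and $U=\{R>2\lambda,\ M\le\delta\lambda\}$. The set $\{R>\lambda\}$ is a disjoint union of dyadic intervals $I$ on which $R_{m-1}\le\lambda<R_m$, where $|I|=2^{-m}$.

Suppose that such an $I$ meets $U$. Then $\langle\|f\|\rangle_I\le\delta\lambda$. Form $g$ from $1_If$ by replacing $f$ with its average on each maximal dyadic $J\subset I$ satisfying $\langle\|f\|\rangle_J>\delta\lambda$. By maximality and Lebesgue differentiation, $\|g\|\le2\delta\lambda1_I$ a.e.

A point $t\in U\cap I$ lies in no such $J$, so $D_jg(t)=D_jf(t)$ for all $j\ge m$. Consequently $M_Rg(t)\ge R(t)-R_{m-1}(t)>\lambda$. Chebyshev's inequality gives $|U\cap I|\le(2\delta K_r)^r|I|$. Summing over $I$, we obtain
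$$|\{R>2\lambda\}|\le(2\delta K_r)^r|\{R>\lambda\}|+|\{M>\delta\lambda\}|.$$

Choose $\delta$ with $(2\delta K_r)^r\le2^{-p-1}$, and integrate against $p\lambda^{p-1}d\lambda$. Since $R$ is bounded, the first term can be absorbed. The dyadic maximal inequality then gives
$$\|R\|_p^p\le2^{p+1}\delta^{-p}\|M\|_p^p\le2^{p+1}\delta^{-p}\Big(\frac p{p-1}\Big)^p\|f\|_p^p.$$
Let $N\to\infty$. ∎
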